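# Small-angle X-ray scattering from voids in amorphous silicon: Sharp bounds for all convex shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an analytical study of the effect of void size and shape on small-angle X-ray scattering (SAXS) in amorphous silicon (*a*-Si). Simulations have addressed this question for a few selected geometries. Here we derive inequalities that hold for every convex void. If the void has volume $4\pi R^3/3$, its form factor $P(k)$ cannot exceed that of the sphere of radius $R$ at any wave vector up to the Kratky peak of the sphere, $kR=2.0816$. At all wave vectors, $k^2P(k)\le 1.7123/R^2$. The constant is the best possible and is attained only by the sphere, and no bound of this form exists for arbitrary nonconvex voids. A lower bound is supplied by the sphere with the same radius of gyration. It follows that the height of the Kratky peak defines a radius which always lies between $R$ and the sphere radius inferred from the Guinier law. The bounds extend to dilute, polydisperse voids in an unrelaxed atomistic network, with an explicit error term.

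## I. INTRODUCTION

Small-angle X-ray scattering is a standard probe of nanometer-size inhomogeneities in solids and solutions [1,2]. In amorphous silicon, it provides much of the available information on voids, which typically occupy a few tenths of a percent of the volume [3]. The measured intensity is an average over orientations, so a void size is usually extracted by assuming a shape. It is therefore important to know how far the intensity, and the size inferred from it, can change when the shape is unknown.

Paudel *et al.* [4] examined this question using models of *a*-Si with 262,400 atoms, into which they introduced spherical, ellipsoidal, and cylindrical voids. They found that the intensity responds strongly to the size and volume fraction of the voids, but only weakly to their shape. The shape was more visible in Kratky plots of $k^2I(k)$ against $k$, where the variation was strongest for spheres, and the sizes from Kratky and Guinier plots were roughly consistent. Later simulations addressed annealing [5] and hydrogen-rich voids, whose shapes were described by their convex hulls [6]. In structural biology, normalized Kratky plots are likewise used to judge compactness by comparison with a globular particle [7,8]. These studies rest on particular shapes or on empirical calibration, and they do not limit what another shape might produce.

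We should note that related extremal problems have been studied in harmonic analysis. Donoho and Stark [9] used the Riesz rearrangement inequality to compare the low-frequency content of a function with that of its symmetrized form, provided that its support is small. Jaming [10] extended the method to higher dimensions. Applied to SAXS, this argument shows that the sphere scatters most strongly for $kR\lesssim1.39$. It stops there, well short of the Kratky peak at $kR\approx2.08$, because the Debye kernel oscillates. Abreu and Speckbacher [11] recently removed the smallness condition from the one-dimensional problem of concentration in a frequency band. That result does not cover the intensity at a single $k$ in three dimensions. For convex bodies, the sharp decay rate of the averaged intensity at large $k$ is known [12], and the zeros of the amplitude have been compared with those of a sphere [13]. We have not found a sharp bound on the Kratky peak in the literature.

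In this paper, we prove that the sphere has the highest Kratky peak among all convex voids of a given volume, and the highest intensity at every wave vector up to that peak. The main step is to show that a void which outperformed the sphere could always be improved by trimming one of its ends, until it became short enough for the rearrangement inequality to apply. No simulations are used. The constants in the proof are obtained from elementary functions at stated points.

The paper is organized as follows. Section II relates the form factor of a void to the structure factor of the network and develops the tools for the proof. Section III establishes the upper and lower bounds and applies them to the determination of void sizes in *a*-Si. The conclusions are given in Sec. IV.

## II. THEORETICAL METHODS

### A. Scattering from voids in an atomistic network

By a convex void we mean a compact convex region $K$ of volume $V=4\pi R^3/3>0$. No symmetry or smoothness is assumed. Its orientation-averaged form factor is

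$$
P(k)=\frac1{V^2}\int_K\!\int_K j_0(k|\mathbf r-\mathbf r'|)\,d^3r\,d^3r', \tag{1}
$$

where $j_0(r)=\sin r/r$ and $j_l$ denotes a spherical Bessel function. For a sphere, $P=F^2(x)$, with $x=kR$ and $F(x)=3j_1(x)/x$. The Kratky curve of the sphere, $x^2F^2=9j_1^2(x)$, peaks at

$$
x_*=2.081576,\qquad j_*\equiv j_1(x_*)=0.436182,\qquad 9j_*^2=1.7123 .
$$

The voids in *a*-Si are only a few bond lengths across, so the connection between Eq. (1) and an atomistic model requires some care. Consider a statistically homogeneous network of number density $n_0$ and structure factor $S_0(k)\le S_{\max}$. Let the atoms be removed from a homogeneous random set of voids, chosen independently of the network, with volume fraction $f_v$.

Write $c_n$ and $c_\chi$ for the covariances of the atomic density and of the void indicator. By independence, the remaining density has covariance $(1-f_v)^2c_n+n_0^2c_\chi+c_nc_\chi$. A Fourier transformation then gives the structure factor $S(k)$ of the network with voids:

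$$
\Delta S(k)\equiv(1-f_v)S(k)-(1-f_v)^2S_0(k)=n_0\tilde c_\chi(k)+\epsilon(k). \tag{2}
$$

Here $\epsilon$ is the convolution of $S_0$ with $\tilde c_\chi/(2\pi)^3$. The latter is nonnegative and has integral $f_v(1-f_v)$, so that $0\le\epsilon\le f_vS_{\max}$. Relations of this type are known for random vacancies and masks [14,15].

For independently placed, randomly oriented voids of types $i$ and number densities $n_i$, one has, to first order in $f_v$,

$$
\tilde c_\chi(k)=\sum_i n_iV_i^2P_i(k). \tag{3}
$$

The shape dependence of the intensity is thus carried by $P(k)$, apart from the bounded term $\epsilon$.

### B. Chord representation and rearrangement

In the proof of the upper bound, we measure lengths in units of $1/k$, so that $R=x$. For a bounded kernel $D(r)$, define

$$
E_D(K)=\int_K\!\int_K D(|\mathbf r-\mathbf r'|)\,d^3r\,d^3r' .
$$

In particular, $E_{j_0}=V^2P$. A line meets a convex void in a single chord, of length $L$. Writing $\mathbf r'-\mathbf r$ in polar coordinates gives the classical chord representation [1,2],

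$$
E_D(K)=\int d\omega\int_{\omega^\perp}h_D(L)\,d^2z,\qquad
h_D(L)=\int_0^L(L-r)D(r)\,r^2dr . \tag{4}
$$

The integrals run over all directions $\omega$ and all lines parallel to $\omega$. Two kernels can therefore be compared through their functions $h_D$, even when they are not ordered pointwise. For the sphere $B$ of the same volume,

$$
E_D(B)=2\pi^2\int_0^{2x}h_D(L)\,L\,dL. \tag{5}
$$

For $D=j_0$, we drop the subscript:

$$
h(L)=2-2\cos L-L\sin L,\qquad h'(L)=\sin L-L\cos L .
$$

The function $Lh'-h$ has derivative $L^2\sin L$ and changes sign once in $(0,2\pi)$. This happens at $L=4.0856$, where $h/L$ reaches the value $1.5866$. For $L\ge2\pi$, we have $h\le2+\sqrt{4+L^2}<1.37L$. Thus $h\le1.59L$ for all $L$. Since $\int L\,d^2z=V$ in each direction,

$$
E_{j_0}(K)\le4\pi(1.59)V<19.99\,V. \tag{6}
$$

We shall also use the Riesz rearrangement inequality [16]. It states that, for every $s$, the measure of the pairs of points separated by less than $s$ is at least as large in $B$ as in $K$. Hence

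$$
E_D(K)\le E_D(B) \tag{7}
$$

for every bounded, continuous, nonincreasing $D$.

If $D$ is strictly decreasing on $[0,2x]$, equality in Eq. (7) forces the two measures to agree for all $s\le2x$. The diameter of $K$ is then at most $2x$, and $K$ is a sphere by the equality case of the isodiametric inequality [17].

### C. Construction of a comparison functional

The oscillating tail of $j_0$ is the main obstacle to the use of Eq. (7). We replace it by a constant and define

$$
\kappa(r)=\begin{cases}j_0(r),& r\le5.85,\\ \lambda,& r>5.85,\end{cases}
\qquad \lambda=0.069 .
$$

For a convex void, this replacement cannot lower the intensity:

$$
E_{j_0}(K)\le E_\kappa(K). \tag{8}
$$

By Eq. (4), it is enough to show that $\delta=h_\kappa-h$ is nonnegative. It vanishes for $L\le5.85$. Beyond this point,

$$
h_\kappa(L)=0.00575L^4-10.33405L+56.3603,\qquad
\delta''(L)=L^2[\lambda-j_0(L)] .
$$

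On $[5.85,13]$, the function $\delta$ is successively convex, concave, and convex, with inflections near $6.8$ and $8.8$.

On the last of these intervals, $\delta$ lies above its tangent at $L=9.5$. Since $\delta(9.5)=0.313$ and $\delta'(9.5)=-0.012$, it is positive there. On the first interval, it is nonnegative because $\delta=\delta'=0$ at $L=5.85$. It is then nonnegative on the middle interval by concavity. Finally, for $L\ge13$, one has $h_\kappa>L+4\ge h$. This proves Eq. (8).

Next, we introduce a function $\Gamma$ of the volume, with which $E_\kappa$ will be compared. It is the intensity of the sphere up to the Kratky peak, and a quadratic thereafter:

$$
\Gamma(V)=\begin{cases}16\pi^2x^4j_1^2(x),&x\le x_*,\\
\Gamma_*+2\tau_*(V-V_*)+\lambda(V-V_*)^2,&x\ge x_*.\end{cases} \tag{9}
$$

Here $V_*=4\pi x_*^3/3=37.7803$, $\Gamma_*=16\pi^2x_*^4j_*^2=564.058$, and $\tau_*=2\Gamma_*/(3V_*)=9.9533$. Since $j_1'(x_*)=0$, the function $\Gamma$ is continuously differentiable. We write $\tau(V)=\Gamma'(V)/2$. For $x\le x_*$, Eq. (5) gives $\tau=\pi h(2x)/x$.

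Two properties of $\Gamma$ are needed. The first is

$$
\Gamma(V)<16\pi^2j_*^2x^4\qquad (x_*<x\le2.8). \tag{10}
$$

The right-hand side is proportional to $V^{4/3}$, so its second derivative with respect to $V$ decreases. It has the same value and slope as $\Gamma$ at $V_*$. The quotient

$$
\frac{16\pi^2j_*^2x^4-\Gamma_*-2\tau_*(V-V_*)}{(V-V_*)^2}
$$

is therefore decreasing. At $x=2.8$ it equals $0.0696>\lambda$, which proves Eq. (10).

The second property is

$$
\tau(V)-\lambda V>\begin{cases}6.15,&1.45\le x\le1.6,\\ 7.02,&x\ge1.6.\end{cases} \tag{11}
$$

For $x\ge x_*$, the left-hand side has the constant value $7.346$. For $x\le x_*$, its derivative has the sign of $\int_0^{2x}r^3[j_0(r)-\lambda]\,dr$. This integral first rises and then falls, so $\tau-\lambda V$ has no interior minimum. Its values at $x=1.45$, $1.6$, and $x_*$ are $6.156$, $7.030$, and $7.346$, and Eq. (11) follows.

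## III. RESULTS AND DISCUSSION

### A. Upper bound on the scattering intensity

Our main result is that every convex void of volume $4\pi R^3/3$ satisfies

$$
P(k)\le F^2(kR)\qquad(0<kR\le x_*), \tag{12}
$$

and

$$
k^2P(k)\le\frac{9j_*^2}{R^2}\qquad(\text{all }k>0). \tag{13}
$$

Equality holds in Eq. (12) only for a sphere, and in Eq. (13) only for a sphere at $kR=x_*$.

Both statements will be deduced from the inequality

$$
E_\kappa(K)\le\Gamma(V), \tag{14}
$$

in which equality holds only for a sphere with $x\le x_*$. We first prove Eq. (14) for small voids and for voids of diameter $d\le5.4$. We then derive an estimate at the two ends of a longer void, and use it to reduce the general problem to these two cases.

### B. Small voids and short voids

Suppose first that $x\le1.45$, with no restriction on the diameter. The kernel $D(r)=j_0(\min\{r,2x\})$ is nonincreasing. Since $j_0(2x)\ge j_0(2.9)=0.0825>\lambda$, it satisfies $D\ge\kappa$. Equation (7) gives

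$$
E_\kappa(K)\le E_D(K)\le E_D(B)=\Gamma(V),
$$

with equality only for a sphere.

Suppose next that $d\le5.4$, so that $E_\kappa(K)=E_{j_0}(K)$. Let $L_*=2x_*=4.16315$, and now take $D(r)=j_0(\min\{r,L_*\})$. This kernel is nonincreasing, since the first minimum of $j_0$ lies at $4.493$. It does not dominate $j_0$ pointwise, but it does so on every chord of the void.

To see this, note that $h_D=h$ on $[0,L_*]$. For $L\ge L_*$,

$$
h_D(L)=h(L_*)+h'(L_*)(L-L_*)+j_0(L_*)\left[\frac{L^4-L_*^4}{12}-\frac{L_*^3(L-L_*)}3\right],
$$

where $h(L_*)=6.59492$, $h'(L_*)=1.32039$, and $j_0(L_*)=-0.204874$. On $[L_*,5.4]$, the difference $h_D-h$ starts with zero value and slope, and is first convex and then concave. At the right endpoint,

$$
h_D(5.4)=4.934>4.904=h(5.4).
$$

Thus $h_D\ge h$ on $[0,5.4]$, and Eqs. (4) and (7) give $E_\kappa(K)\le E_D(K)\le E_D(B)$.

If $x\le x_*$, then $E_D(B)=\Gamma(V)$, and equality again requires a sphere. If $x>x_*$, Eq. (5) yields

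$$
\frac{dE_D(B)}{dV}=\frac{4\pi h_D(L)}{L},\qquad L=2x .
$$

The function $Lh_D'-h_D$ equals $-1.10$ at $L_*$ and has derivative $L^3D(L)<0$ thereafter. Hence $h_D/L$ decreases, and

$$
E_D(B)\le\Gamma_*+2\tau_*(V-V_*)<\Gamma(V).
$$

This proves Eq. (14), including the statement on equality, whenever $x\le1.45$ or $d\le5.4$.

### C. The ends of an elongated void

Let $K$ now have diameter $d>5.4$, and let $\mathbf y$ and $\mathbf y'$ be the endpoints of a diameter. Define

$$
\phi(\mathbf y)=\int_K\kappa(|\mathbf r-\mathbf y|)\,d^3r,\qquad
\Psi=\frac{\phi(\mathbf y)+\phi(\mathbf y')}2-\lambda V .
$$

The quantity $2\phi(\mathbf y)$ is the amount by which $E_\kappa$ falls, per unit volume, when a small piece of the void is removed at $\mathbf y$. We shall show that

$$
\Psi<6.96\ \text{ for all }x,\qquad \Psi<5.7\ \text{ for }x\le1.6 . \tag{15}
$$

The derivation has three steps.

**1. A simpler kernel.** The kernel that enters $\Psi$ is $q=\kappa-\lambda$, which vanishes for $r>5.85$. We compare it with

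$$
\bar q(r)=q_+(r)-\nu\,\mathbf 1_{\{3.3<r<5.85\}},\qquad
q_+(r)=0.931\left(1-\frac{r^2}{r_1^2}\right)_+^2,
$$

where $r_1^2=11.3$, $\nu=0.237$, and $(t)_+=\max\{t,0\}$. Every ray from $\mathbf y$ or $\mathbf y'$ meets $K$ in a segment that begins at that point. We may therefore replace $q$ by $\bar q$ in an upper bound for $\Psi$, provided that

$$
Q(\ell)=\int_0^\ell[\bar q(r)-q(r)]\,r^2dr\ge0\qquad\text{for all }\ell . \tag{16}
$$

Put $u=r^2$. The Taylor bound $j_0\le1-u/3!+u^2/5!-u^3/7!+u^4/9!$ gives, for $r\le r_1$,

$$
q_+-q\ge10^{-3}\,u\,(1.88-1.043u+0.167u^2)\ge0,
$$

since the quadratic has a negative discriminant. This proves Eq. (16) for $\ell\le3.3$.

On $[3.3,5.85]$, we have $Q'=\ell^2(q_+-j_0-0.168)$, which is successively negative, positive, and negative. The minimum of $Q$ is thus attained at the first sign change, $\ell=3.844$, or at $\ell=5.85$. Both points lie beyond $r_1$, where

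$$
Q(\ell)=5.5335-h'(\ell)-0.056\,\ell^3 .
$$

The two values are $0.065$ and $0.052$. Since $Q$ is constant beyond $5.85$, Eq. (16) holds.

**2. Reduction to a concave profile.** Introduce cylindrical coordinates $(s,\rho,\alpha)$ about the diameter, with $s=0$ at $\mathbf y$. The void lies in the slab $0\le s\le d$ and contains the axial segment. Its section by the half-plane at angle $\alpha$ is therefore $0\le\rho\le w_\alpha(s)$, where $w_\alpha$ is nonnegative and concave. The truncated profile $m_\alpha=\min\{w_\alpha,2.71\}$ is also concave.

Consider first the positive part of $\bar q$. For $s<r_1$, set $p=1-s^2/r_1^2$ and $\zeta=w_\alpha/(r_1\sqrt p)$. Then

$$
\int_0^{w_\alpha}q_+\big(\sqrt{s^2+\rho^2}\big)\,\rho\,d\rho
=\frac{0.931\,r_1^2}{6}\,p^3\left[1-(1-\zeta^2)_+^3\right].
$$

The maximum of $3\zeta-3\zeta^3+\zeta^5$ on $[0,1]$ is $1.2428$, at $\zeta^2=(9-\sqrt{21})/10$. The square bracket is thus at most $\min\{1.243\,\zeta,1\}$. Since $r_1/1.243<2.71$, we obtain

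$$
\int_0^{w_\alpha}q_+\,\rho\,d\rho\le a(s)\,m_\alpha(s),\qquad a(s)=0.6484\,p^{5/2}. \tag{17}
$$

The total weight is $A=\int_0^{r_1}a\,ds=0.6484\,(5\pi r_1/32)<1.07$.

For the negative part, we keep only the range $2.73\le s\le5.18$. There $s^2+m_\alpha^2<5.85^2$, so that

$$
\int_0^{w_\alpha}\mathbf 1_{\{3.3<\sqrt{s^2+\rho^2}<5.85\}}\,\rho\,d\rho
\ge\tfrac12\left[m_\alpha^2(s)-(3.3^2-s^2)_+\right]. \tag{18}
$$

The same estimates hold at $\mathbf y'$, with $m_\alpha(d-s)$ in place of $m_\alpha(s)$. We average over the two ends and over the angle, and define

$$
X(s)=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\frac{m_\alpha(s)+m_\alpha(d-s)}2,\qquad
Z=\frac1A\int_0^{r_1}a(s)X(s)\,ds .
$$

The function $X$ is nonnegative, concave, and symmetric about $d/2$. A mean square is at least the square of the mean, and $\int_{2.73}^{3.3}(3.3^2-s^2)\,ds<1.0105$. Equations (16)–(18) therefore give

$$
\frac{\Psi}{2\pi}\le AZ-\frac\nu2\int_{2.73}^{5.18}X^2ds+\frac\nu2\,(1.0105). \tag{19}
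$$

**3. Comparison of the widths.** It remains to show that a void which is wide near its ends is also wide where the kernel is negative. More precisely, we claim that the mean of $X$ over each of the intervals $[2.73,5.18]$ and $[0,5.4]$ is at least $Z$.

The claim is linear in $X$ and holds with equality for a constant. A nonnegative, symmetric, concave function is a constant plus a nonnegative superposition of the functions $\min\{s,\sigma,d-s\}$, with $0<\sigma\le d/2$. It is thus enough to consider these functions.

For such a function, $Z\le Z_\sigma$, where $Z_\sigma$ is the mean of $\min\{s,\sigma\}$ with respect to the probability density $a/A$. For all $\sigma$,

$$
Z_\sigma\le\frac1A\int_0^{r_1}s\,a(s)\,ds=\frac{32r_1}{35\pi}<1 .
$$

Moreover, $a/A\ge0.606\,(1-2.5s^2/r_1^2)$. The cumulative distribution of $a/A$ is therefore at least $s/2$ for $s\le1.4$, which gives $Z_\sigma\le\sigma-\sigma^2/4$ for $\sigma\le1.4$.

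On the other hand, $\min\{s,\sigma,d-s\}\ge\min\{T,\sigma\}$, where $T=\min\{s,5.4-s\}$. If $s$ is uniformly distributed on either of the two intervals, then $T$ is nonnegative and its probability density is at most $1/2.45$. The mean of $\min\{T,\sigma\}$ is thus at least $\sigma-\sigma^2/4.9$, which exceeds $Z_\sigma$ for $\sigma\le1.4$. This mean is nondecreasing in $\sigma$ and is at least $1$ at $\sigma=1.4$. It therefore exceeds $Z_\sigma$ for larger $\sigma$ as well, and the claim is proved.

Applied to the first interval, the claim gives $\int_{2.73}^{5.18}X^2ds\ge2.45Z^2$. Equation (19) becomes

$$
\Psi\le2\pi\,(1.07Z-0.29Z^2+0.12). \tag{20}
$$

The maximum of the right-hand side is $6.955$.

Applied to the second interval, the claim gives $V\ge\pi\int_0^dX^2ds\ge5.4\pi Z^2$. For $x\le1.6$, we have $V<17.16$ and hence $Z<1.006$. The right-hand side of Eq. (20) is then less than $5.68$. This establishes Eq. (15).

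### D. Extension to all convex voids

We now remove the restrictions of Sec. IIIB by a cutting argument, an idea familiar from nonlocal isoperimetric problems [18]. Let $K_0$ be any convex void with $E_\kappa(K_0)\ge\Gamma(|K_0|)$, where $|\cdot|$ denotes volume. Consider

$$
\mathcal J(K)=E_\kappa(K)-\Gamma(|K|)
$$

on the nonempty compact convex subsets of $K_0$.

By the Blaschke selection theorem [17], this family is compact in the Hausdorff distance. Convergence in that distance implies $L^1$ convergence of the indicator functions, so $\mathcal J$ is continuous and attains a nonnegative maximum. Let $K$ be a maximizer. If the maximum is zero, we choose $K=K_0$. In either case, $K$ has positive volume $V$.

Let $\mathbf y$ and $\mathbf y'$ be the endpoints of a diameter of $K$, and remove the cap $s<\eta$. The remaining set is convex. Since $K$ lies within a distance $d$ of $\mathbf y'$, the cap lies within a distance $\sqrt{2d\eta}$ of $\mathbf y$. The function $\phi$ is continuous, so the removal changes $\mathcal J$ by

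$$
-2[\phi(\mathbf y)-\tau(V)]\,v+o(v),
$$

where $v>0$ is the volume of the cap. As $K$ is a maximizer, $\phi(\mathbf y)\ge\tau(V)$. The same holds at $\mathbf y'$, and therefore

$$
\Psi\ge\tau(V)-\lambda V. \tag{21}
$$

If $x>1.45$ and $d>5.4$, Eqs. (11) and (21) contradict Eq. (15). The maximizer thus belongs to one of the cases treated in Sec. IIIB, so that $\mathcal J(K)\le0$. Consequently the maximum is zero, $K=K_0$, and $K_0$ is a sphere with $x\le x_*$. This proves Eq. (14) and its equality statement for every convex void.

For $x\le x_*$, Eqs. (8), (9), and (14) give Eq. (12). Equation (13) is equivalent to

$$
E_{j_0}(K)\le16\pi^2j_*^2x^4=12\pi j_*^2\,xV .
$$

For $x\le x_*$, this follows from Eq. (12), since $j_1$ increases on $[0,x_*]$. For $x_*<x\le2.8$, it follows with strict inequality from Eqs. (8), (10), and (14). For $x\ge2.8$, it follows with strict inequality from Eq. (6), since $12\pi j_*^2x>20.08$. The proof of Eqs. (12) and (13) is complete.

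### E. Lower bound and the size of voids from Kratky and Guinier plots

We now restore physical units. The Guinier law, $P\simeq\exp(-k^2R_g^2/3)$, measures the radius of gyration $R_g$ of the void. The sphere with the same $R_g$ has radius $R_G=\sqrt{5/3}\,R_g$. This sphere bounds the form factor from below, up to the first zero $x_1=4.4934$ of $F$:

$$
P(k)\ge F^2(kR_G)\qquad(0<kR_G\le x_1). \tag{22}
$$

To prove Eq. (22), place the origin at the centroid, and let $\ell(\omega)$ be the distance to the surface in the direction $\omega$. Denote by $\langle\cdot\rangle$ the average over directions with weight $\ell^3/(3V)$, so that $\langle\ell^2\rangle=R_G^2$. The orientational mean of the squared amplitude is at least the square of the mean amplitude. Hence

$$
P(k)\ge\left[\frac1V\int_Kj_0(kr)\,d^3r\right]^2=\langle F(k\ell)\rangle^2 .
$$

As a function of $u=t^2$, $F(t)$ has first derivative $-3j_2(t)/(2t^2)$ and second derivative $3j_3(t)/(4t^3)$. It is therefore strictly convex up to the first zero of $j_3$, at $t=6.988$. In this range, it lies above its tangent at any $t_0\le x_1$.

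Each such tangent has negative slope. At $t=6.988$, it lies no higher than the tangent at $x_1$, whose value there is $-0.46$. Since $|F|<0.07$ for $t\ge6.988$, the tangent remains below $F$ everywhere. Averaging the tangent inequality at $t_0=kR_G$ gives $\langle F(k\ell)\rangle\ge F(kR_G)\ge0$, which proves Eq. (22). Equality requires $\ell$ to be constant, that is, a sphere.

Where Eqs. (12) and (22) both apply, the curve of any convex void is confined between those of two spheres:

$$
F^2(kR_G)\le P(k)\le F^2(kR). \tag{23}
$$

This gives a precise form to the weak shape dependence observed in Ref. [4]. The allowed range is fixed by the single ratio $R_G/R$, whatever the facets, edges, or asymmetry of the void.

The bounds also provide a measure of size. Let $H=\max_kk^2P(k)$ be the height of the Kratky peak, and define $R_H=3j_*/\sqrt H$. Equation (13), together with Eq. (22) at $k=x_*/R_G$, yields

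$$
R\le R_H\le R_G . \tag{24}
$$

Both inequalities are strict unless the void is a sphere. Thus $R_H$ never underestimates the radius of the sphere of equal volume, and for every nonspherical convex void it is closer to that radius than the Guinier estimate is.

Table I lists the resulting ranges for the three geometries of Ref. [4].

**TABLE I.** Bounds from Eqs. (23) and (24) for ideal voids with $R=8$ Å. The form factor is taken at $k_*=x_*/R=0.260$ Å$^{-1}$, and $H_0$ is the peak height of the sphere.

| Void | $R_H$ (Å) | $H/H_0$ | $P(k_*)$ |
|---|---|---|---|
| Sphere | 8 | 1 | 0.395 |
| Cylinder, height three times the radius | 8–8.82 | 0.824–1 | 0.318–0.396 |
| Ellipsoid, axes 1:2:4 | 8–10.59 | 0.571–1 | 0.176–0.396 |

The peak height should be distinguished from the peak position $k_{\max}$, which defines the pseudo-Guinier radius $\sqrt3/k_{\max}$ [19] used in Ref. [4]. For a perfect sphere, that radius is $\sqrt3R/x_*=0.832R$, or $6.66$ Å for $R=8$ Å. This accounts for the value of $6.7$ Å reported there, without requiring a contraction of the void.

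### F. Polydisperse voids in *a*-Si and the role of convexity

A real sample contains voids of many sizes and shapes. Multiplying Eq. (13) by $n_iV_i^2$ and using Eqs. (2) and (3), we obtain, to first order in $f_v$,

$$
k^2\left[\Delta S(k)-f_vS_{\max}\right]\le12\pi j_*^2\,n_0f_v\bar R<7.173\,n_0f_v\bar R, \tag{25}
$$

where $\bar R=\sum_in_iV_iR_i/f_v$ is the volume-weighted mean radius. For a known volume fraction, an absolute intensity at a single wave vector thus gives a lower bound on $\bar R$ for any mixture of convex shapes. No extrapolation to $k=0$ is required. This is useful in simulations, where the region below about $0.1$ Å$^{-1}$ is affected by noise in the pair-correlation function [4].

The atomistic correction is modest for the voids of interest. With $n_0=0.048$ Å$^{-3}$ and spheres of radius 8 Å, the term $n_0\tilde c_\chi$ equals $40.7f_v$ at the Kratky peak. For $S_{\max}\approx2$, the remainder $\epsilon$ is at most about 5% of this value. Equation (25) does not include interference between clustered voids, or displacements of the surrounding atoms during relaxation.

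Finally, Eq. (13) fails for general nonconvex voids, whatever constant is used. This follows from Knapp's example in Fourier restriction theory [20]. Set $k=1$ and, for large $\Lambda$, take the stack of slabs with Cartesian coordinates

$$
|\xi_1|,\,|\xi_2|\le\Lambda/10,\qquad|\xi_3|\le\Lambda^2/10,\qquad\cos\xi_3\ge1/2 .
$$

If the wave vector lies within an angle $1/\Lambda$ of the third axis, the phase at each point differs from $\xi_3$ by less than $0.2$. The amplitude then exceeds $0.3V$, and hence $P\ge c\Lambda^{-2}$ for a constant $c>0$. Since $V$ is of order $\Lambda^4$, the product $(kR)^2P$ grows at least as fast as $\Lambda^{2/3}$. The slabs can be joined by channels of negligible volume, so connectedness is not a substitute for convexity.

## IV. CONCLUSIONS

We have obtained sharp bounds on the SAXS form factor of an arbitrary convex void. At fixed volume, the sphere has the highest intensity at every wave vector up to its Kratky peak, and no other convex shape reaches the height of that peak at any wave vector. This extends a trend previously seen for three simulated geometries to all convex shapes, and it carries the comparison beyond the range of the direct rearrangement argument.

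Together with the lower bound from the sphere of equal radius of gyration, the result limits the effect of shape on the intensity. It also shows that the height of the Kratky peak gives a better estimate of the void volume than the Guinier radius does. For dilute mixtures in an unrelaxed network, it yields a shape-independent lower bound on the mean void radius.

The constant in Eq. (13) cannot be improved. The pointwise comparison in Eq. (12) must eventually fail, since the form factor of the sphere vanishes at $kR=4.4934$, but we have not determined the largest range in which it holds. The inclusion of the strain field around a relaxed void also remains open.

## REFERENCES

1. A. Guinier and G. Fournet, *Small-Angle Scattering of X-Rays* (Wiley, New York, 1955).
2. *Small Angle X-ray Scattering*, edited by O. Glatter and O. Kratky (Academic, London, 1982).
3. A. H. Mahan, D. L. Williamson, B. P. Nelson, and R. S. Crandall, Phys. Rev. B **40**, 12024 (1989).
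4. D. Paudel, R. Atta-Fynn, D. A. Drabold, S. R. Elliott, and P. Biswas, Phys. Rev. B **97**, 184202 (2018); arXiv:1804.09134.
5. D. Paudel, R. Atta-Fynn, D. A. Drabold, and P. Biswas, arXiv:1808.09119.
6. P. Biswas, D. Paudel, R. Atta-Fynn, and S. R. Elliott, arXiv:1911.07445.
7. D. Durand *et al.*, J. Struct. Biol. **169**, 45 (2010).
8. R. P. Rambo and J. A. Tainer, Nature **496**, 477 (2013).
9. D. L. Donoho and P. B. Stark, IEEE Trans. Inf. Theory **39**, 257 (1993).
10. P. Jaming, arXiv:0809.0604.
11. L. D. Abreu and M. Speckbacher, arXiv:2607.19192.
12. L. Brandolini, S. Hofmann, and A. Iosevich, arXiv:math/0303188.
13. R. Benguria, M. Levitin, and L. Parnovski, arXiv:0801.1617.
14. J. Kim and S. Torquato, Phys. Rev. B **97**, 054105 (2018).
15. Y. Jiao, arXiv:2606.24904.
16. E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, Providence, 2001), Chap. 3.
17. P. M. Gruber, *Convex and Discrete Geometry* (Springer, Berlin, 2007).
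18. H. Knüpfer and C. B. Muratov, Commun. Pure Appl. Math. **67**, 1974 (2014).
19. A. Deschamps and F. De Geuser, J. Appl. Crystallogr. **44**, 343 (2011).
20. E. M. Stein, *Harmonic Analysis* (Princeton University Press, Princeton, 1993).
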